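\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Type-II Error Bound\\ for Ranking-based Two-Sample Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{ranking-based two-sample test} learns a scoring function from one part of the data and applies a rank test to the scores of the other part. Cl\'emen\c{c}on, Limnios and Vayatis bounded its type-II error by linearizing rank statistics and controlling the resulting degenerate $U$-processes. We replace this analysis by one deterministic inequality, which bounds the deviation of a linear rank statistic by the Kolmogorov deviations of the two samples. Two textbook inequalities for empirical measures then give the theorem with its original explicit constants. The score-generating function only has to be nondecreasing and Lipschitz, and neither the smoothness of the score densities nor the lower bound on the training sample size is needed. The VC assumption is understood as bearing on the level sets of the scoring functions: we show by an example that the theorem is false if it bears on their subgraphs only.
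\end{abstract}

\section{Introduction}

In the \textit{two-sample problem}, one observes independent i.i.d.\ samples from two unknown distributions $G$ and $H$ on a space $\Z$ and tests $\mathcal{H}_0: G=H$ against $\mathcal{H}_1: G\neq H$. On the real line, rank tests provide a distribution-free answer. On a general space, one can first learn an order by bipartite ranking, and then run a rank test on observations that were held out. This procedure was proposed in \cite{CDV09} for the Mann--Whitney--Wilcoxon statistic and extended in \cite{CLV23} to linear rank statistics. The main result of the latter paper (Theorem 7 therein; we refer to the arXiv version throughout) is an exponential bound for the type-II error, uniform over a nonparametric class of alternatives.

The difficulty is that a linear rank statistic is a sum of dependent terms. In \cite{CLV23}, it is handled by a second-order Taylor expansion followed by Hoeffding's decomposition. This leaves seven terms to bound: three linear terms, a rounding term, two degenerate $U$-statistics and the Taylor remainder. The learning step requires a version of this analysis that is uniform over a class of scoring functions, which is imported from the article \cite{CLV21}. The same route is followed in \cite{LC24} for independence testing, and we know of no other proof.

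We show here that no expansion is needed. The deviation of the statistic is bounded, for every realization of the data, by the Kolmogorov deviations of the two empirical distribution functions. The linearization approach already has to control these quantities, in order to bound its Taylor remainder, and they turn out to control the whole statistic with no loss in the constants. Since the bound is deterministic, it holds for all scoring functions at once. It thus takes care of the critical threshold, the test statistic and the learning step together.

The underlying ideas are classic. Writing a rank statistic as an integral of empirical distribution functions goes back to \cite{CS58}, and partial integration was used in \cite{DR85} to give an elementary proof of asymptotic normality. In the ranking literature, a Lipschitz argument is combined with a VC bound over level sets in \cite{CV07}, for a criterion involving a single empirical quantile. The final step, from tail bounds to the type-II error, follows \cite{CLV23}. Our contribution is the finite-sample inequality of Lemma \ref{lem:key} and the observation that it suffices. No result of \cite{CLV21} or \cite{CLV23} is used.

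Section \ref{sec:back} introduces the test and the two standard inequalities we rely on. The results are stated in section \ref{sec:main}. The meaning of the VC assumption is discussed in section \ref{sec:vc}, and section \ref{sec:concl} concludes. Proofs are given in the Appendix, where subsections \ref{app:key}--\ref{app:main} form the entire proof of the main theorem.

\section{Background and Preliminaries}\label{sec:back}

A distribution on $(-\infty,+\infty]$ and its cumulative distribution function are denoted by the same letter. We write $\I\{\mathcal{E}\}$ for the indicator of an event $\mathcal{E}$ and $\Vert\cdot\Vert_\infty$ for the sup norm. A proportion $p\in(0,1)$ is fixed. A pooled sample size $N\geq 1/p$ is always divided into $n=\lfloor pN\rfloor$ and $m=N-n$, and likewise for $(N',n',m')$ and $(N'',n'',m'')$. As usual, suprema and empirical maximizers are assumed to be measurable.

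\subsection{The Univariate Case - Linear Rank Statistics}

Let $\phi:[0,1]\to\RR$ be a \textit{score-generating function}, that is, a nondecreasing function. We exclude the trivial case where it is constant. Let $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_m$ be independent i.i.d.\ samples from univariate distributions $G$ and $H$, with empirical distributions $\widehat G_n$ and $\widehat H_m$. Set
\[
F=pG+(1-p)H\quad\text{and}\quad \widetilde F=\frac{n\widehat G_n+m\widehat H_m}{N+1},
\]
so that $(N+1)\widetilde F(X_i)$ is the rank of $X_i$ in the pooled sample. The \textit{two-sample linear rank statistic} $\widehat W^\phi_{n,m}$ and its population counterpart $W_\phi$ are defined by
\begin{equation}\label{eq:W}
\frac1n\widehat W^\phi_{n,m}=\frac1n\sum_{i=1}^n\phi\big(\widetilde F(X_i)\big)=\int\phi\circ\widetilde F\dd\widehat G_n
\quad\text{and}\quad W_\phi=\int\phi\circ F\dd G .
\end{equation}
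When $G=H$ is continuous, $W_\phi$ equals $\bar\phi:=\int_0^1\phi(u)\dd u$ and the law of $\widehat W^\phi_{n,m}$ does not depend on $G$. The critical threshold at level $\alpha\in(0,1)$ is computed under this law:
\[
q^\phi_{n,m}(\alpha)=\inf\Big\{t\geq0:\ \PP_{\mathcal{H}_0}\Big\{\frac1n\widehat W^\phi_{n,m}-\bar\phi\leq t\Big\}\geq1-\alpha\Big\}.
\]

\subsection{The General Case - Ranking-based Rank Tests}

Now let $G$ and $H$ be distributions on $\Z$, with observations $\bX_i\sim G$ and $\bY_j\sim H$. A \textit{scoring function} is a measurable map $s:\Z\to(-\infty,+\infty]$. We append the argument $s$ to any univariate quantity computed from the scores $s(\bX_i)$, $s(\bY_j)$ and their laws, as in $\widehat W^\phi_{n,m}(s)$ and $W_\phi(s)$. Given a class $\cS_0$ of scoring functions, the data are split into two independent parts, of pooled sizes $N'$ and $N''$.
\begin{enumerate}
\item \textbf{Bipartite ranking.} On the first part, choose a maximizer $\widehat s$ of $\widehat W^\phi_{n',m'}(s)$ over $\cS_0$. One exists, because the criterion takes finitely many values.
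\item \textbf{Rank test.} On the second part, compute
\[
\Phi^\phi_\alpha=\I\Big\{\frac1{n''}\widehat W^\phi_{n'',m''}(\widehat s)>\bar\phi+q^\phi_{n'',m''}(\alpha)\Big\}
\]
and reject $\mathcal{H}_0$ if $\Phi^\phi_\alpha=1$.
\end{enumerate}
Let $W^*_\phi$ denote the value of $W_\phi(s)$ at the likelihood ratio $s=\mathrm{d}G/\mathrm{d}H$. Following \cite{CLV23}, the departure from the null and the bias of $\cS_0$ are described by the classes
\[
\mathcal{H}_1(\varepsilon)=\big\{(H,G):\ W^*_\phi-\bar\phi\geq\varepsilon\big\},\qquad
\mathcal{B}(\delta)=\Big\{(H,G):\ W^*_\phi-\sup_{s\in\cS_0}W_\phi(s)\leq\delta\Big\}.
\]

\subsection{Empirical Measures - Two Standard Inequalities}

Let $\widehat P_k$ be the empirical measure of $k$ i.i.d.\ observations with law $P$. If $P$ is univariate, continuous or not, the Dvoretzky--Kiefer--Wolfowitz inequality with the constant of \cite{Mas90} reads
\begin{equation}\label{eq:DKW}
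\PP\big\{k\Vert\widehat P_k-P\Vert_\infty^2\geq x\big\}\leq 2e^{-2x},\qquad x\in\RR .
\end{equation}
Next, there is a universal constant $\kappa>0$ such that, for any $P$ and any class of sets $\mathcal{A}$ of VC dimension at most $\V$, where $\V\geq1$,
\begin{equation}\label{eq:VC}
\PP\Big\{k\sup_{A\in\mathcal{A}}\big(\widehat P_k(A)-P(A)\big)^2\geq x\Big\}\leq e^{\kappa\V-x},\qquad x\in\RR .
\end{equation}
This is a form of the usual Vapnik--Chervonenkis inequality. Indeed, $U=\sqrt k\sup_{A}|\widehat P_k(A)-P(A)|$ has mean at most $c\sqrt{\V}$ for a universal $c$ (Theorem 8.3.23 in \cite{Ver18}), and $\PP\{U\geq\EE U+y\}\leq e^{-2y^2}$ for $y\geq0$ by the bounded differences inequality \cite{McD89}. Since $(\EE U+y)^2\leq2c^2\V+2y^2$, one may take $\kappa=2c^2$.

\section{Nonasymptotic Error Bounds without Linearization}\label{sec:main}

We work under the following two assumptions.

\begin{hyp}\label{hyp:phi}
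The score-generating function $\phi$ is Lipschitz with constant $L$.
\end{hyp}

\begin{hyp}\label{hyp:VC}
The class $\cS_0$ is a VC class, in the sense that the level sets $\{z\in\Z: s(z)\leq t\}$, with $s\in\cS_0$ and $t\in\RR$, have VC dimension at most $\V$, where $1\leq\V<\infty$.
\end{hyp}

\noindent Assumption \ref{hyp:VC} is discussed in section \ref{sec:vc}. We set
\begin{equation}\label{eq:C}
C=\frac18\min\Big(\frac{p}{\Vert\phi\Vert_\infty^2},\ \frac1{pL^2},\ \frac1{(1-p)L^2}\Big).
\end{equation}
In \cite{CLV23}, $\phi$ is twice continuously differentiable. Assumption \ref{hyp:phi} then holds with $L=\Vert\phi'\Vert_\infty$, and \eqref{eq:C} is exactly the constant $C$ of that paper.

\subsection{A Deterministic Inequality and its Consequences}

For univariate samples, define
\[
\Delta_{n,m}=\Big|\frac1n\widehat W^\phi_{n,m}-W_\phi\Big|
\quad\text{and}\quad
D_{n,m}=\max\Big(\sqrt n\,\Vert\widehat G_n-G\Vert_\infty,\ \sqrt m\,\Vert\widehat H_m-H\Vert_\infty\Big).
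\]

\begin{lemma}\label{lem:key}{\sc (Deterministic bound)} Under Assumption \ref{hyp:phi}, for all univariate distributions $G$, $H$ and all values of the observations,
\[
CN\Delta_{n,m}^2\leq 2D_{n,m}^2+\frac32 .
\]
\end{lemma}

\noindent The proof is in Appendix \ref{app:key}. The right-hand side involves no ranks, so \eqref{eq:DKW} and \eqref{eq:VC} apply to it directly, see Appendix \ref{app:tail}.

\begin{proposition}\label{prop:tail}{\sc (Tail bounds)} Under Assumption \ref{hyp:phi}, for univariate samples and all $t>0$,
\begin{equation}\label{eq:tail1}
\PP\{\Delta_{n,m}\geq t\}\leq18\,e^{-CNt^2}.
\end{equation}
Under Assumptions \ref{hyp:phi} and \ref{hyp:VC}, for samples in $\Z$ and all $t>0$,
\begin{equation}\label{eq:tail2}
\PP\Big\{\sup_{s\in\cS_0}\Delta_{n,m}(s)\geq t\Big\}\leq5\,e^{\kappa\V-CNt^2/2}.
\end{equation}
\end{proposition}

\subsection{The Type-II Error}

We can now state the main result, proved in Appendix \ref{app:main}.

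\begin{theorem}\label{thm:main}{\sc (Type-II error bound)} Let $\alpha\in(0,1)$, $\varepsilon>\delta>0$ and $N'\wedge N''\geq1/p$. Suppose that Assumptions \ref{hyp:phi} and \ref{hyp:VC} hold and that $N''\geq4\log(18/\alpha)/(C(\varepsilon-\delta)^2)$. Then
\begin{multline}\label{eq:main}
\sup_{(H,G)\in\mathcal{H}_1(\varepsilon)\cap\mathcal{B}(\delta)}\PP_{H,G}\big\{\Phi^\phi_\alpha=0\big\}\\
\leq18\exp\Big\{-\frac{CN''(\varepsilon-\delta)^2}{16}\Big\}
+5\exp\Big\{\kappa\V-\frac{CN'(\varepsilon-\delta)^2}{128}\Big\}.
\end{multline}
Moreover, with $C_1=\max(24,\Vert\phi\Vert_\infty^2,L^2)$ and $C_2=24e^{\kappa\V}$, which depend on $(\phi,\V)$ only, the last term of \eqref{eq:main} is at most
\begin{equation}\label{eq:orig}
C_2\exp\Big\{-\frac{N'}{8C_2}\,p\,(p\wedge(1-p))\,(\varepsilon-\delta)\log\Big(1+\frac{\varepsilon-\delta}{32C_1(p\wedge(1-p))}\Big)\Big\}.
\end{equation}
\end{theorem}

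\noindent With \eqref{eq:orig} as its last term, \eqref{eq:main} is the bound of Theorem 7 in \cite{CLV23}, under the same condition on $N''$. The condition $N'\geq16C_1^2/(p(\varepsilon-\delta)^2)$ imposed there is not needed. Neither is the assumption that the scores have densities with bounded Sobolev norms. (Continuity of the score distributions remains relevant to the type-I error, since the threshold is calibrated in the absence of ties.)

\begin{remark}{\sc (The intermediate results)} The two results on which the original proof rests are recovered along the way. Inequality \eqref{eq:tail1} is a two-sided version of Theorem 10 in \cite{CLV23}, with the same constants. Theorem 13 therein, quoted from \cite{CLV21}, bounds the tail of $\sup_s\Delta_{n,m}(s)$ by $C_2e^{-C_3pNt^2}$ on a range of values of $t$, where $C_3=\log(1+C_4/(4C_1))/(C_2C_4)$ and $C_4\geq C_1$. This follows from \eqref{eq:tail2} with the same $C_1$ and $C_2$ as in Theorem \ref{thm:main}, because $C_3p\leq p/(4C_1C_2)\leq C/2$ by \eqref{eq:compare}.
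\end{remark}

\begin{remark}\label{rk:jump}{\sc (Discontinuous score-generating functions)} If the scores have continuous distributions, Assumption \ref{hyp:phi} can be dropped altogether: \eqref{eq:main} holds for every nondecreasing $\phi$, on taking $L=(\phi(1)-\phi(0))/p$ in \eqref{eq:C}. See Appendix \ref{app:jump}. This covers the function $\phi(u)=u\I\{u\geq u_0\}$, which is used in the experiments of \cite{CLV23} but falls outside the scope of its type-II error bound.
\end{remark}

\section{On the VC Assumption}\label{sec:vc}

A class of functions may be called VC because its level sets form a VC class (\textit{VC-major}, as in Assumption \ref{hyp:VC}), or because its subgraphs $\{(z,u):u<s(z)\}$ do (\textit{VC-subgraph}). See section 2.6 in \cite{vdVW96}, or \cite{Bar16}. The complexity assumption of \cite{CLV23} requires a ``VC class'' and refers to section 2.6.2 in \cite{vdVW96}, where the second notion is defined.

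For common models the distinction is immaterial. If $\cS_0$ is stable under the addition of constants, a subgraph dimension at most $\V$ implies Assumption \ref{hyp:VC} with the same $\V$: when the level sets shatter $z_1,\ldots,z_k$, the subgraphs of the functions $s-t$ shatter $(z_1,0),\ldots,(z_k,0)$. Assumption \ref{hyp:VC} also holds for any subset of a finite-dimensional vector space of functions.

In general, however, the assumption cannot bear on subgraphs alone. Adding a different constant to each scoring function leaves all ranks unchanged, but it can make the subgraphs nested. This device for separating the two notions is classic (see section 4.7 in \cite{Dud99}). Here it has the following consequence, proved in Appendix \ref{app:ex}.

\begin{proposition}\label{prop:ex}{\sc (Subgraphs do not suffice)} Let $\phi(u)=u$ and $p=1/2$. There exist $\varepsilon>0$, a pair $(H,G)\in\mathcal{H}_1(\varepsilon)$ of distributions on $[0,1]^3$ and a countable class $\cS_0$ such that:
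\begin{itemize}
\item[(i)] the subgraphs of $\cS_0$ have VC dimension $1$;
\item[(ii)] all scores have twice continuously differentiable densities under $G$ and $H$, uniformly bounded together with their first two derivatives;
\item[(iii)] $(H,G)\in\mathcal{B}(\delta)$ for every $\delta>0$;
\item[(iv)] for $N'=N''=2n$ and any choice of maximizer $\widehat s$, $\ \liminf_{n\to\infty}\PP_{H,G}\{\Phi^\phi_\alpha=0\}\geq1-\alpha$.
\end{itemize}
\end{proposition}

\noindent Under the subgraph reading, this example satisfies every hypothesis of Theorem 7 in \cite{CLV23} and contradicts its bound, which tends to $0$ whatever the constants. This is why we read the assumption in terms of level sets. It is also the reading that the linearization approach calls for. Its Taylor remainder is bounded through $\Vert\widehat G_n-G\Vert_\infty$ and $\Vert\widehat H_m-H\Vert_\infty$ (Appendix B.4 in \cite{CLV23}), and the suprema of these quantities over $\cS_0$ are suprema over level sets.

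\section{Conclusion}\label{sec:concl}

The type-II error bound for ranking-based rank tests follows from a deterministic comparison between a rank statistic and two Kolmogorov distances. Once this comparison is made, only empirical measures of i.i.d.\ samples remain to be controlled. The complexity of $\cS_0$ enters at a single place, through \eqref{eq:VC}. Any other uniform deviation bound over the level sets can be substituted there to obtain a power guarantee for other classes of scoring functions.

\appendix
\section{Technical Proofs}

\subsection{Proof of Lemma \ref{lem:key}}\label{app:key}

Write $\Delta=\Delta_{n,m}$, $D=D_{n,m}$ and $B=\phi(1)-\phi(0)$. By \eqref{eq:W} and Fubini's theorem,
\[
\frac1n\widehat W^\phi_{n,m}-W_\phi
=\int\big(\phi\circ\widetilde F-\phi\circ F\big)\dd\widehat G_n
+\int_{\phi(0)}^{\phi(1)}(\widehat G_n-G)\big(\{\phi\circ F>u\}\big)\dd u .
\]
Since $\phi\circ F$ is nondecreasing, each set $\{\phi\circ F>u\}$ is a half-line, possibly empty or the whole line. Hence
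\begin{equation}\label{eq:lip}
\Delta\leq L\Vert\widetilde F-F\Vert_\infty+B\Vert\widehat G_n-G\Vert_\infty .
\end{equation}
Next, we have
\[
(N+1)(\widetilde F-F)=n(\widehat G_n-G)+m(\widehat H_m-H)+(pN-n)(H-G)-F .
\]
The last two terms are each bounded by $1$ in absolute value, and $\sqrt n+\sqrt m\leq\sqrt{2N}$. Therefore \eqref{eq:lip} gives
\begin{equation}\label{eq:lin}
\Delta-\frac{2L}{N}\leq\Big(L\sqrt{\frac2N}+\frac B{\sqrt n}\Big)D .
\end{equation}

It remains to express this in terms of $C$. As $\max(p,1-p)\geq1/2$ and $B\leq2\Vert\phi\Vert_\infty$, definition \eqref{eq:C} yields
\begin{equation}\label{eq:const}
CL^2\leq1/4\quad\text{and}\quad CB^2\leq p/2 .
\end{equation}
Since $n\leq pN$, each of the two terms in the parentheses of \eqref{eq:lin} is thus at most $\sqrt{p/(2Cn)}$. Using $\max(x-y,0)^2\geq x^2-2xy$ for $x,y\geq0$, and then $N-1/p\leq n/p\leq N$, we get
\[
2D^2\geq\frac{Cn}{p}\Big(\Delta^2-\frac{4L\Delta}{N}\Big)\geq CN\Delta^2-\frac{C\Delta^2}{p}-4CL\Delta .
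\]
Both quantities in \eqref{eq:W} lie in $[\phi(0),\phi(1)]$, so $\Delta\leq B\leq L$. By \eqref{eq:const}, the two subtracted terms are at most $1/2$ and $1$ respectively. \qed

\subsection{Proof of Proposition \ref{prop:tail}}\label{app:tail}

Set $x=CNt^2/2-3/4$. By Lemma \ref{lem:key}, $\Delta_{n,m}\geq t$ implies $D_{n,m}^2\geq x$. By \eqref{eq:DKW}, applied to each of the two samples, this has probability at most $4e^{-2x}=4e^{3/2}e^{-CNt^2}$, and $4e^{3/2}<18$.

Likewise, $\sup_s\Delta_{n,m}(s)\geq t$ implies $\sup_sD_{n,m}(s)^2\geq x$. By \eqref{eq:VC}, applied to each sample with $\mathcal{A}$ the class of level sets, this has probability at most $2e^{\kappa\V-x}=2e^{3/4}e^{\kappa\V-CNt^2/2}$, and $2e^{3/4}<5$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Set $\eta=\varepsilon-\delta$. The condition on $N''$ means that $18e^{-CN''\eta^2/4}\leq\alpha$. Applying \eqref{eq:tail1} under the null law with $t=\eta/2$ thus gives $q^\phi_{n'',m''}(\alpha)\leq\eta/2$.

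Fix $(H,G)\in\mathcal{H}_1(\varepsilon)\cap\mathcal{B}(\delta)$, so that $\sup_{s\in\cS_0}W_\phi(s)\geq\bar\phi+\eta$. Let $\Delta'=\sup_{s\in\cS_0}\Delta_{n',m'}(s)$, computed on the first part of the data, and $\Delta''=\Delta_{n'',m''}(\widehat s)$, computed on the second. Since $\widehat s$ is an empirical maximizer, $W_\phi(\widehat s)\geq\sup_{s\in\cS_0}W_\phi(s)-2\Delta'$. Consequently,
\[
\frac1{n''}\widehat W^\phi_{n'',m''}(\widehat s)-\bar\phi\geq\eta-2\Delta'-\Delta'' .
\]
If $\Delta''<\eta/4$ and $\Delta'<\eta/8$, the right-hand side exceeds $\eta/2$ and the test rejects. Hence
\[
\PP_{H,G}\{\Phi^\phi_\alpha=0\}\leq\PP_{H,G}\{\Delta''\geq\eta/4\}+\PP_{H,G}\{\Delta'\geq\eta/8\}.
\]
Bound the first term by \eqref{eq:tail1}, conditionally on the first part of the data, and the second by \eqref{eq:tail2}. This proves \eqref{eq:main}.

Finally, \eqref{eq:C} gives $C\geq p/(8C_1)$. Since $C_2\geq4$,
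\begin{equation}\label{eq:compare}
\frac{p}{C_1C_2}\leq2C .
\end{equation}
As $\log(1+y)\leq y$, the exponent in \eqref{eq:orig} is at least $-pN'\eta^2/(256C_1C_2)\geq-CN'\eta^2/128$. Together with $C_2\geq5e^{\kappa\V}$, this proves the last assertion. \qed

\subsection{Proof of the Claim in Remark \ref{rk:jump}}\label{app:jump}

The Lipschitz property was used only to obtain \eqref{eq:lip} and $B\leq L$. It therefore suffices to prove \eqref{eq:lip} with $L=B/p$ when $F$ has no atoms. Extend $\phi$ to $\RR$ by the constants $\phi(0)$ and $\phi(1)$, and set $\theta=\Vert\widetilde F-F\Vert_\infty$. By monotonicity and the half-line argument of Appendix \ref{app:key},
\[
\frac1n\widehat W^\phi_{n,m}\leq\int\phi(F+\theta)\dd\widehat G_n\leq\int\phi(F+\theta)\dd G+B\Vert\widehat G_n-G\Vert_\infty .
\]
Since $G\leq F/p$ as measures, the probability integral transform gives
\[
\int\phi(F+\theta)\dd G-W_\phi\leq\frac1p\int_0^1\big(\phi(u+\theta)-\phi(u)\big)\dd u\leq\frac{B\theta}{p}.
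\]
The lower deviation is bounded in the same way, using $\phi(F-\theta)$. \qed

\subsection{Proof of Proposition \ref{prop:ex}}\label{app:ex}

Let $h(u)=140u^3(1-u)^3\,\I\{0\leq u\leq1\}$ and $g(u)=2uh(u)$. Both are twice continuously differentiable probability densities on $\RR$. Let $H$ and $G$ have densities $h(z_1)h(z_2)h(z_3)$ and $g(z_1)h(z_2)h(z_3)$ respectively, so that the likelihood ratio is $2z_1$. Enumerate the finite unions of intervals with rational endpoints as $A_1,A_2,\ldots$, and let $\cS_0$ consist of
\[
s_0(z)=z_1\quad\text{and}\quad s_k(z)=4k+2\,\I\{z_2\in A_k\}+z_3,\quad k\geq1 .
\]
We have $s_0<s_1<s_2<\cdots$ pointwise. The subgraphs are therefore nested, which gives (i). The score $s_0$ has densities $g$ and $h$. For $k\geq1$, the score $s_k$ has the same density under $G$ and $H$, namely a mixture of two translates of $h$. This gives (ii). Assertion (iii) holds because $s_0$ is half the likelihood ratio.

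Let $a=\PP\{s_0(\bY)<s_0(\bX)\}$ for independent $\bX\sim G$ and $\bY\sim H$. On $(0,1)$, both $g$ and $h$ are positive and $g/h$ is strictly increasing, so $1/2<a<1$. As $W^*_\phi=W_\phi(s_0)=1/4+a/2$, we may take $\varepsilon=a/2-1/4$.

Almost surely, no score has ties and the second coordinates of the training points are distinct. Some $A_k$ then contains the second coordinates of all the training $\bX_i$'s and of none of the training $\bY_j$'s. The corresponding $s_k$ ranks every training $\bX_i$ above every training $\bY_j$, so any maximizer $\widehat s$ must do the same. The function $s_0$ does so with probability at most $a^n$, as one sees from the $n$ independent pairs $(\bX_i,\bY_i)$. Hence $\widehat s\neq s_0$ with probability at least $1-a^n$. On this event, conditionally on the training data, the two held-out samples of scores have the same continuous law, and the test rejects with probability at most $\alpha$. Thus $\PP_{H,G}\{\Phi^\phi_\alpha=0\}\geq(1-\alpha)(1-a^n)$, which proves (iv). \qed

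\end{document}
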